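\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\E{{\mathbb{E}}} \def\P{{\mathbb{P}}} \def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}} \def\F{{\mathbb{F}}} \def\T{{\mathbb{T}}}
\def\cR{{\mathcal{R}}} \def\cS{{\mathcal{S}}} \def\cT{{\mathcal{T}}}
\def\cP{{\mathcal{P}}} \def\cM{{\mathcal{M}}}
\newcommand{\tR}{\widetilde{\cR}}
\newcommand{\tS}{\widetilde{\cS}}
\newcommand{\tX}{\widetilde{X}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\req}{\rho_{\mathrm{eq}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ip}[1]{\langle #1 \rangle}

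\begin{document}
\title[Coamenability and relative hyperfiniteness]{Coamenability, equidistributed returns, and relative hyperfiniteness for orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes characterized coamenability of an inclusion $\cS\leq\cR$ of probability measure-preserving equivalence relations by the cospectral radii of all random walks generating $\cR$. We show that any one symmetric generating walk suffices, with no spectral gap hypothesis, provided that only equidistributed trajectories are counted. We also prove a relative Connes--Feldman--Weiss theorem: coamenability is equivalent to relative hyperfiniteness of a canonical extension. This answers a problem of Hayes. Neither the equidistribution nor the extension can be dropped. Finally, we answer a question of Pete: the clusters of Bernoulli percolation on a nonamenable Cayley graph have cospectral radius less than one whenever there is not a unique infinite cluster.
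\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems on amenability are Kesten's criterion, which detects it with a single random walk, and the theorem of Connes--Feldman--Weiss \cite{CFW}, which identifies it with hyperfiniteness. The purpose of this paper is to prove versions of both for inclusions of orbit equivalence relations.

Throughout, $\cS\leq\cR$ are discrete, probability measure-preserving equivalence relations on a standard probability space $(X,\mu)$, and $[\cR]$ is the full group. Call $\nu\in\Prob([\cR])$ \emph{admissible} if it is symmetric, countably supported, and the group $\ip{\supp(\nu)}$ generates $\cR$. Such a measure defines a random walk $X_n=\gamma_n\cdots\gamma_1X_0$, where $X_0$ has law $\mu$, the $\gamma_i$ have law $\nu$, and all are independent. Ab\'ert--Fr\k{a}czyk--Hayes \cite{AFH} proved that the cospectral radius
\[\rho^{\cS}_{\nu}(x)=\lim_{n\to\infty}\P(X_{2n}\in[x]_{\cS}\mid X_0=x)^{1/2n}\]
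exists almost everywhere, and that its essential supremum is
\[\rho(\cR/\cS,\nu)=\lim_{n\to\infty}\P(X_{2n}\in[X_0]_{\cS})^{1/2n}.\]

One says that $\cS$ is \emph{coamenable} in $\cR$ if the inclusion of von Neumann algebras $L(\cS)\subseteq L(\cR)$ is coamenable in the sense of Popa \cite{Popa,MP}. For ergodic $\cR$, the main theorem of Hayes \cite[Theorem 1.1]{Hayes} shows that this is equivalent to several conditions on almost invariant vectors, and to having $\rho(\cR/\cS,\nu)=1$ for \emph{every} admissible $\nu$. That theorem falls short of the classical ones in two respects. First, one walk is shown to suffice only if it has spectral gap on $X$ \cite[Proposition 5.1]{Hayes}, and an example of Kaimanovich \cite{KaiLeaves} shows that this hypothesis cannot simply be deleted. Second, none of the conditions is a form of hyperfiniteness. It is asked in \cite[Problem 1]{Hayes} whether there is such a condition, at least when $\cS$ is \emph{everywhere coamenable}, meaning that $\cS|_E$ is coamenable in $\cR|_E$ whenever $\mu(E)>0$. Subsequent work includes a Kesten criterion for groupoids in terms of norms of invariant Markov operators \cite{CDFK}, and the permanence of strong ergodicity under coamenable inclusions \cite{HayesSE}. To our knowledge the two points above have remained open.

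For the first point, consider the occupation measure of the walk,
\[O_n=\frac{1}{2n}\sum_{k=1}^{n}(\delta_{X_{k-1}}+\delta_{X_k}).\]
For a finite Borel partition $\cP$ of $X$ and $\varepsilon>0$, let $G_n(\cP,\varepsilon)$ be the event that $|O_n(A)-\mu(A)|<\varepsilon$ for all $A\in\cP$. If $\cR$ is ergodic, its probability tends to one. Define the \emph{equidistributed cospectral radius} by
\[\req(\cR/\cS,\nu)=\inf_{\cP,\varepsilon}\ \liminf_{n\to\infty}\ \P\big(X_{2n}\in[X_0]_{\cS},\ G_{2n}(\cP,\varepsilon)\big)^{1/2n}.\]
We write $\req(\cR/\cS,\nu;E)$ for the same quantity with the further requirement $X_0\in E$.

For the second point, call a Borel map $\theta\colon X\to X$ \emph{inner} if $\theta(x)\in[x]_{\cR}$ for all $x$, and put
\[\theta^*\cS=\{(x,y)\in\cR:(\theta(x),\theta(y))\in\cS\}.\]
Inner maps are almost everywhere finite-to-one, so $\theta^*\cS$ is a finite amplification of a restriction of $\cS$. We say that $\cR$ is \textbf{hyperfinite over $\cS$} if it is an increasing union of subrelations, each contained in some $\theta^*\cS$. When $\cS$ is the trivial relation, this is hyperfiniteness. Let $\tS\leq\tR$ be the \emph{Bernoulli extension} of the inclusion, obtained by attaching independent uniform labels to the $\cS$-classes in each $\cR$-class (see Section \ref{sec:ext}). Call $\cS$ \emph{separated} if $\cS=\{(x,y)\in\cR:\pi(x)=\pi(y)\}$ for some Borel $\pi\colon X\to[0,1]$. The trivial relation is separated, and $\tS$ is always separated in $\tR$.

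\begin{thm}\label{thm:main}
Suppose that $\cR$ is ergodic, and fix any one admissible $\nu\in\Prob([\cR])$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\cS$ is coamenable in $\cR$;
\item $\req(\cR/\cS,\nu)=1$;
\item for every Borel $A\subseteq X$ with $\mu(A)>0$, there is a $\delta>0$ such that
\[\limsup_{n\to\infty}\P\big(X_n\in[X_0]_{\cS},\ O_n(A)\geq\delta\big)^{1/n}=1;\]
\item $\tR$ is hyperfinite over $\tS$.
\end{enumerate}
If $\cS$ is separated, these hold if and only if $\cR$ itself is hyperfinite over $\cS$.
\end{thm}

The last assertion, for trivial $\cS$, is the measure-preserving case of \cite{CFW}. The two obvious simplifications of the theorem are false. Example \ref{ex:ext} shows that the extension in (iv) is needed. Example \ref{ex:walk} gives an ergodic $\cR$ on which the ordinary cospectral radius fails as a test for \emph{every} admissible $\nu$: there is always a non-coamenable $\cS$ with $\rho^{\cS}_{\nu}=1$ almost everywhere.

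For everywhere coamenable inclusions the inner maps can be made bijective after stabilizing, so that the large relation becomes a limit of conjugates of the small one. Thus the mechanism behind the examples of Monod--Popa \cite{MP} accounts for all such inclusions. Let $\cR_0$ be the ergodic hyperfinite relation of type $\mathrm{II}_1$.

\begin{thm}\label{thm:every}
Suppose that $\cR$ is ergodic, and fix any one admissible $\nu$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\cS$ is everywhere coamenable in $\cR$;
\item $\req(\cR/\cS,\nu;E)=1$ for every $\cS$-invariant $E$ of positive measure;
\item there are $\sigma_n\in[\tR\times\cR_0]$ such that
\[\tR\times\cR_0=\bigcup_{n}\bigcap_{k\geq n}\sigma_k^*(\tS\times\cR_0).\]
\end{enumerate}
\end{thm}

The most literal reading of Hayes' problem asks for an exhaustion of $\cR$ by finite index extensions of $\cS$. Here there is an obstruction, which we determine exactly. The term \emph{commensurated} is defined in Section \ref{sec:index}, and has its usual meaning for inclusions coming from free actions of groups $\Lambda\leq\Gamma$.

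\begin{thm}\label{thm:index}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\cS$ is coamenable and commensurated in $\cR$;
\item $\tR$ is an increasing union of subrelations whose classes are finite unions of $\tS$-classes.
\end{enumerate}
If $\cS$ is separated, the same holds with $\cS\leq\cR$ in place of $\tS\leq\tR$.
\end{thm}

Our last result decides coamenability for the inclusions that arise in percolation theory. Pete asked whether the clusters of Bernoulli percolation have cospectral radius less than one whenever infinitely many of them are infinite; see \cite[Question 1]{Hayes}. The answer is yes.

\begin{thm}\label{thm:perc}
Let $\Gamma$ be a finitely generated nonamenable group. Consider an invariant, ergodic, insertion-tolerant bond percolation on a Cayley graph of $\Gamma$, with cluster relation $\cS\leq\cR$.
\begin{enumerate}[(i)]
\item $\cS$ is coamenable in $\cR$ if and only if there is almost surely a unique infinite cluster.
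\item Suppose that the percolation is Bernoulli with parameter $p\in(0,1)$, and does not have a unique infinite cluster. Let $\nu\in\Prob(\Gamma)$ be symmetric with generating support, and let $(Z_n)$ be an independent $\nu$-random walk started at $e$. Then $\rho:=\|\rho^{\cS}_{\nu}\|_\infty<1$, and
\[\P(Z_n\text{ lies in the cluster of }e)\leq\rho^{n}\qquad\text{for all }n.\]
\end{enumerate}
\end{thm}

Part (ii) covers every $p$ below the uniqueness threshold $p_u$, and also $p_u$ itself when uniqueness fails there. Its conclusion is immediate below the threshold $p_{2\to2}$ for $\ell^2$-boundedness of the connection probabilities. So the recent result $p_c<p_{2\to2}$ of \cite{OAI} gives it on an initial part of the nonuniqueness phase, but already on trees $p_{2\to2}<p_u$. For earlier work on the intersections of random walks with clusters, see Lyons--Schramm \cite{LS} and Hutchcroft--Pan \cite{HP}.

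We comment on the proofs and on the origin of their ingredients. If $\cS$ is not coamenable, then a Yosida--Hewitt decomposition \cite{YH} and the minimax theorem produce an arbitrarily small subset of $X$ which traps all almost invariant vectors of the given walk. An exponential tilt, in the manner of Donsker--Varadhan \cite{DV}, turns this into a bound on trajectories. For trivial $\cS$, a precursor is Kaimanovich's isoperimetric criterion on subsets of positive measure \cite{KaiIso}. For hyperfiniteness, we round Reiter functions to maps by the correlated sampling of \cite{KT,Hol}; see \cite{ET} for a related passage from amenability to randomized hyperfiniteness in the nonrelative case. Theorem \ref{thm:perc} is modeled on the familiar fact that a proper malnormal subgroup of a nonamenable group is not coamenable. Our substitute for malnormality comes from a variant of the mass transport that ends Tim\'ar's proof of cluster repulsion \cite{Timar}.

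\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we use from \cite{AFH,Hayes}. Section \ref{sec:walk} proves the random walk criteria in Theorems \ref{thm:main} and \ref{thm:every}. Section \ref{sec:hyp} proves the remaining parts of those theorems, and Theorem \ref{thm:index}. Section \ref{sec:perc} contains the proof of Theorem \ref{thm:perc}, followed by Example \ref{ex:walk}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and background on coamenability}
Statements about relations are understood modulo null sets, and we discard $\cR$-invariant null sets without comment. Borel choices in $[x]_{\cR}$ are made using the list $g_1x,g_2x,\dots$, where $(g_i)$ enumerates a countable group generating $\cR$. The mass-transport principle gives $\int|\theta^{-1}(y)|\,d\mu(y)=1$ for every inner map $\theta$.

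As in \cite[Section 2.2]{Hayes}, let $Y=\cR/\cS$ be the standard Borel space of pairs $(x,c)$ with $c\in[x]_{\cR}/\cS$. It carries the integral over $\mu$ of the counting measures on the fibers. The action $\gamma(x,c)=(\gamma x,c)$ of $[\cR]$ preserves this measure, and $\lambda$ denotes the induced action on functions. For a function $f$ on $Y$ we write $f_x=f(x,\cdot)$. Functions on $X$ are viewed as functions of the first coordinate. If $E\subseteq X$ is $\cS$-invariant, then
\[Y_E=\{(x,c)\in Y:c\subseteq E\}\]
is $[\cR]$-invariant.

A \emph{Reiter sequence} is a sequence $f^{(n)}\in L^1(Y)$ such that each $f^{(n)}_x$ is a probability vector and
\[\int\|f^{(n)}_{\gamma x}-f^{(n)}_x\|_1\,d\mu(x)\to0\qquad\text{for all }\gamma\in[\cR].\]
Since the integrand is bounded, it is enough to check this on a countable group generating $\cR$.

\begin{thm}[\cite{AFH,Hayes}]\label{thm:known}
Let $\nu$ be admissible.
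\begin{enumerate}[(i)]
\item $\cS$ is coamenable in $\cR$ if and only if there is a Reiter sequence.
\item Let $\cR$ be ergodic and let $E$ be $\cS$-invariant of positive measure. Then $\cS|_E$ is coamenable in $\cR|_E$ if and only if there is a Reiter sequence supported in $Y_E$. If this holds for all such $E$, then $\cS$ is everywhere coamenable.
\item The function $\rho^{\cS}_\nu$ is $\cS$-invariant, and $\|\rho^{\cS}_\nu\|_\infty=\rho(\cR/\cS,\nu)=\|\lambda(\nu)\|_{B(L^2(Y))}$.
\item If $\ip{\supp(\nu)}\actson(X,\mu)$ is ergodic with spectral gap and $\rho(\cR/\cS,\nu)=1$, then $\cS$ is coamenable in $\cR$.
\item If $\Lambda$ is coamenable in a countable group $\Gamma$, then for every probability measure-preserving action of $\Gamma$, the orbit relation of $\Lambda$ is everywhere coamenable in that of $\Gamma$.
\end{enumerate}
\end{thm}

In \cite{Hayes}, item (i) is Theorem 3.5, item (iii) is recalled in Section 2.3, item (iv) is Proposition 5.1, and item (v) is Theorem 1.4. Item (ii) follows from Proposition 4.2 and Theorem 4.7 there, together with the remark that a Reiter sequence supported in $Y_E$ restricts to one for $\cS|_E\leq\cR|_E$.

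\subsection{The Bernoulli extension of an inclusion}\label{sec:ext}
Let
\[\tX=\{(x,u):x\in X,\ u\in[0,1]^{[x]_{\cR}/\cS}\}.\]
A Borel enumeration of the sets $[x]_{\cR}/\cS$ makes this a standard Borel space. We give it the measure under which $x$ has law $\mu$ and, given $x$, the labels $u(c)$ are independent and uniform. Let $\tR$ consist of the pairs $((x,u),(y,u))$ with $(x,y)\in\cR$, and $\tS$ of those with $(x,y)\in\cS$. The law of $u$ depends only on $[x]_{\cR}$, so the mass-transport principle for $\tR$ follows from that for $\cR$. For trivial $\cS$ this is the extension studied in \cite{BHI}.

The map $\pi(x,u)=u([x]_{\cS})$ shows that $\tS$ is separated. Each $\gamma\in[\cR]$ lifts by $\gamma(x,u)=(\gamma x,u)$, and a group generating $\cR$ lifts to one generating $\tR$. The $\tS$-classes in $[(x,u)]_{\tR}$ are identified with $[x]_{\cR}/\cS$. Hence Reiter sequences lift to $\tX$, and they descend from $\tX$ by integrating out $u$. In particular, $\tS$ is coamenable in $\tR$ if and only if $\cS$ is coamenable in $\cR$.

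\section{Coamenability in terms of a single random walk}\label{sec:walk}

In this section $\cR$ is ergodic, $\nu$ is admissible, $\Gamma=\ip{\supp(\nu)}$, and $E$ is an $\cS$-invariant Borel set of positive measure. For a mean $m$ on $L^\infty(Y_E)$ and a Borel set $B\subseteq X$, we abbreviate $m(1_B)$ to $m(B)$.

A $\Gamma$-invariant mean need not restrict to $\mu$ on $X$. We first show that it yields coamenability unless this restriction is singular.

\begin{lem}\label{lem:singular}
Suppose that $m$ is a $\Gamma$-invariant mean on $L^\infty(Y_E)$ with
\[t:=\lim_{\delta\to0}\ \inf_{\mu(B)<\delta}m(B^c)>0.\]
Then $\cS|_E$ is coamenable in $\cR|_E$.
\end{lem}

\begin{proof}
For nonnegative $f\in L^\infty(Y_E)$, put $m'(f)=\lim_{\delta\to0}\inf_{\mu(B)<\delta}m(1_{B^c}f)$. This is positively homogeneous, superadditive, and $\Gamma$-invariant. It is also subadditive, because the union of two sets of measure less than $\delta$ has measure less than $2\delta$. So $m'$ extends to a positive $\Gamma$-invariant functional with $m'(1)=t$.

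Given $\varepsilon>0$, choose $\delta$ such that $m(B^c)\geq t-\varepsilon$ whenever $\mu(B)<2\delta$. If $\mu(A)<\delta$, then $m'(1_{A^c})\geq t-\varepsilon$, so $m'(1_A)\leq\varepsilon$. Thus $A\mapsto m'(1_A)$ is a countably additive, absolutely continuous, invariant measure on $X$. By ergodicity it equals $t\mu$.

We finish with the convexity argument of \cite[Theorem 3.5]{Hayes}. The mean $m'/t$ is a weak$^*$ limit of a net of probability densities $f\in L^1(Y_E)$. For a finite $K\subseteq\Gamma$, the vectors
\[\big(x\mapsto\|f_x\|_1-1,\ (\lambda(\gamma)f-f)_{\gamma\in K}\big)\in L^1(X)\oplus L^1(Y_E)^{K}\]
tend weakly to zero along this net. They depend affinely on the density $f$, so convex combinations make them arbitrarily small in norm. Normalize each nonzero $f_x$, and replace each vanishing $f_x$ by a point mass at a class contained in $E$. This changes $f$ by $\int|\|f_x\|_1-1|\,d\mu$ in norm. Letting $K$ increase to $\Gamma$, we get a Reiter sequence supported in $Y_E$.
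\end{proof}

\begin{lem}\label{lem:trap}
If $\cS|_E$ is not coamenable in $\cR|_E$, then for every $\varepsilon>0$ there is a Borel $B\subseteq X$ such that $\mu(B)<\varepsilon$ and $m(B)=1$ for all $\Gamma$-invariant means $m$ on $L^\infty(Y_E)$.
\end{lem}

\begin{proof}
The set $\cM$ of these means is convex and weak$^*$ compact, and we may assume that it is nonempty. For $\eta>0$ consider the convex set
\[H=\Big\{h\in L^\infty(X):0\leq h\leq1,\ \int h\,d\mu\leq\eta\Big\}.\]
By Lemma \ref{lem:singular}, $\sup_{h\in H}m(h)=1$ for each $m\in\cM$. The minimax theorem \cite{Sion} gives a single $h\in H$ with $m(h)>1-\eta$ for all $m\in\cM$. Then $B_\eta=\{h\geq1/2\}$ satisfies $\mu(B_\eta)\leq2\eta$ and $m(B_\eta^c)\leq2\eta$ for all $m\in\cM$. Let $B$ be the union of these sets over $\eta=2^{-k}\varepsilon$, $k\geq3$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
\leavevmode
\begin{enumerate}[(i)]
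\item If $\cS|_E$ is coamenable in $\cR|_E$, then $\req(\cR/\cS,\nu;E)=1$.
\item Otherwise, for every $\varepsilon>0$ there is a Borel $B\subseteq X$ with $\mu(B)<\varepsilon$ and the following property. For every $\delta>0$ there is an $a>0$ such that, for all $n\geq1$,
\[\P\big(X_0\in E,\ X_n\in[X_0]_{\cS},\ O_n(B^c)\geq\delta\big)\leq e^{-an}.\]
\end{enumerate}
\end{thm}

\begin{proof}
We work in $L^2(Y_E)$. For $\gamma\in\Gamma$, let $\zeta_\gamma$ be the indicator of $\{(x,c)\in Y_E:\gamma x\in c\}$. These sets have measure $\mu(E)$ and cover $Y_E$.

(i): Fix $\cP$ and $\varepsilon$, and write $G_r=G_r(\cP,\varepsilon/2)$. The chain $(X_n)$ is stationary and reversible. It is ergodic, since a function in $L^2(X)$ fixed by its Markov operator is $\Gamma$-invariant. Hence $\P(G_r)>1/2$ for all large $r$. For such an $r$, define
\[(Q\xi)(x,c)=\E\big[1_{G_r}\,\xi(X_r,c)\mid X_0=x\big].\]
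This is a positivity-preserving contraction. It is self-adjoint, because $G_r$ is invariant under time reversal. Take a Reiter sequence supported in $Y_E$ and put $\xi^{(n)}=(f^{(n)})^{1/2}$. Probability vectors satisfy $\ip{\sqrt p,\sqrt q}\geq1-\frac12\|p-q\|_1$, so
\[\ip{Q\xi^{(n)},\xi^{(n)}}=\E\big[1_{G_r}\ip{\xi^{(n)}_{X_r},\xi^{(n)}_{X_0}}\big]\to\P(G_r).\]
Therefore $\|Q\|>1/2$.

By the spectral theorem, $\lim_k\|Q^k\xi\|^{1/k}$ exists for every $\xi$, and it is at most $1/2$ exactly when $\xi$ lies in the spectral subspace for $[-1/2,1/2]$. If that subspace contained all $\zeta_\gamma$, then by positivity it would contain every function dominated in modulus by a finite linear combination of them. Such functions are dense, contrary to $\|Q\|>1/2$. So there is a $\gamma\in\Gamma$ with
\begin{equation}\label{eq:blocks}
\ip{Q^{2k}\zeta_\gamma,\zeta_\gamma}\geq2^{-2k}\qquad\text{for all large }k.
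\end{equation}
The left side is the probability that $\gamma X_0\in E$, that $\gamma X_{2kr}\in[\gamma X_0]_{\cS}$, and that each of the $2k$ consecutive blocks of $r$ steps satisfies $G_r$.

Write $\gamma$ as a product of $\ell$ elements of $\supp(\nu)$, and fix $g\in\supp(\nu)$. For large $n$ write $n=kr+\ell+j$ with $0\leq j<r$. Consider the trajectories that begin with $\ell$ steps spelling $\gamma^{-1}$, continue with $2kr$ steps as in \eqref{eq:blocks}, then spell $\gamma$, and end with $j$ pairs of steps $g,g^{-1}$. They satisfy $X_0\in E$ and $X_{2n}\in[X_0]_{\cS}$. The number of added steps is bounded, so for large $n$ they also satisfy $G_{2n}(\cP,\varepsilon)$. Since $\gamma^{-1}X_0$ has law $\mu$, their probability is at least $b\,2^{-2k}$, with $b>0$ independent of $n$. The lower limit in the definition of $\req$ is thus at least $2^{-1/r}$. Now let $r\to\infty$.

(ii): Take $B$ from Lemma \ref{lem:trap}, put $A=B^c$, and fix $\delta>0$. Let $P=\lambda(\nu)$, and for $t>0$ let $D_t$ be multiplication by $\exp(t1_A(x)/2)$. We claim that $\|D_tPD_t\|\leq e^{t\delta/2}$ for some $t>0$.

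Suppose not. The operator $D_tPD_t$ is self-adjoint and positivity-preserving, so its norm is the supremum of its quadratic form over nonnegative unit vectors. Hence for each $t>0$ there is a unit vector $\eta_t\geq0$ with
\[1\geq\ip{P\eta_t,\eta_t}>e^{t\delta/2}\|D_t^{-1}\eta_t\|^2\geq e^{t\delta/2}\big(1-t\|1_A\eta_t\|^2\big).\]
As $t\to0$, this gives both $\liminf\|1_A\eta_t\|^2\geq\delta/2$ and
\[\sum_\gamma\nu(\gamma)\|\lambda(\gamma)\eta_t-\eta_t\|^2=2-2\ip{P\eta_t,\eta_t}\to0.\]
A weak$^*$ cluster point of the densities $\eta_t^2$ is then a $\Gamma$-invariant mean with $m(A)\geq\delta/2$. This contradicts the choice of $B$, and proves the claim.

For $t$ as in the claim,
\[\E\big[e^{tnO_n(A)};\ X_0\in E,\ X_n\in[X_0]_{\cS}\big]=\ip{(D_tPD_t)^n\zeta_e,\zeta_e}\leq e^{nt\delta/2}.\]
Markov's inequality gives the result with $a=t\delta/2$.
\end{proof}

On the event $G_n(\{A,A^c\},\mu(A)/2)$ we have $O_n(A)\geq\mu(A)/2$. So Theorem \ref{thm:dichotomy} with $E=X$ proves the equivalence of (i), (ii) and (iii) in Theorem \ref{thm:main}. Combined with Theorem \ref{thm:known}(ii), it also proves the equivalence of (i) and (ii) in Theorem \ref{thm:every}.

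\section{Coamenability and relative hyperfiniteness}\label{sec:hyp}

We no longer assume ergodicity unless it is stated. Fix a countable $\Gamma\leq[\cR]$ generating $\cR$, and finite sets $K_n$ increasing to $\Gamma$.

\subsection{From Reiter functions to inner maps}
A \emph{kernel} is a Borel family $p_x\in\Prob([x]_{\cR})$, $x\in X$. Let $\bar p_x$ be the image of $p_x$ on $[x]_{\cR}/\cS$. Every term $f$ of a Reiter sequence has the form $\bar p$: place the mass $f(x,c)$ at the first point of $c$. For a finite $K\subseteq\Gamma$, a kernel $p$, and an inner map $\theta$, put
\[\partial_K(p)=\sum_{\gamma\in K}\int\|\bar p_{\gamma x}-\bar p_x\|_1\,d\mu(x),\qquad
b_K(\theta)=\sum_{\gamma\in K}\mu\{x:(x,\gamma x)\notin\theta^*\cS\}.\]
A \emph{random inner map} is one that depends on an auxiliary random parameter in a jointly Borel way.

\begin{lem}\label{lem:round}
Suppose that $\cS$ is separated and that $\partial_K(p)<\varepsilon$. Then there is a random inner map $\theta$ such that $\theta(x)$ has law $p_x$ for each $x$, and $\E\,b_K(\theta)<\varepsilon$.
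\end{lem}

\begin{proof}
Let $\pi$ witness that $\cS$ is separated. For $k\in\N$ put $\pi_k=\lfloor k\pi\rfloor$, and let $q_x$ be the image of $p_x$ under $\pi_k$. Take independent uniform points $(J_i,U_i)_{i\geq1}$ of $\{0,\dots,k\}\times[0,1]$, the same for all $x$. Set $J(x)=J_i$ for the least $i$ with $U_i<q_x(J_i)$. Then $J(x)$ has law $q_x$. If $(x,y)\in\cR$, then $J(x)=J(y)$ whenever the first index accepted by either point is accepted by both. Since $\pi_k$ is $\cS$-invariant, it follows that
\[\P(J(x)\neq J(y))\leq\frac{\sum_j|q_x(j)-q_y(j)|}{\sum_j\max(q_x(j),q_y(j))}\leq\|\bar p_x-\bar p_y\|_1.\]

Now sample $\theta(x)$ from $p_x$ conditioned on $\{\pi_k=J(x)\}$. We do this for all $x$ with one further independent uniform variable, by inverting the distribution function along any Borel enumeration of $\supp(p_x)$. Then $\theta(x)$ has law $p_x$.

Fix $(x,y)\in\cR$ and a finite set $F\subseteq[x]_{\cR}/\cS$. For large $k$, the map $\pi_k$ takes distinct values on the classes in $F$, and then
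\[\P\big((x,y)\notin\theta^*\cS\big)\leq\|\bar p_x-\bar p_y\|_1+\bar p_x(F^c)+\bar p_y(F^c).\]
So the upper limit of the left side as $k\to\infty$ is at most $\|\bar p_x-\bar p_y\|_1$. By the reverse Fatou lemma, $\E\,b_K(\theta)<\varepsilon$ for large $k$.
\end{proof}

The next result completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:CFW}
A separated subrelation $\cS$ is coamenable in $\cR$ if and only if $\cR$ is hyperfinite over $\cS$. An arbitrary subrelation $\cS$ is coamenable in $\cR$ if and only if $\tR$ is hyperfinite over $\tS$.
\end{thm}

\begin{proof}
Let $\cS$ be separated and coamenable. Lemma \ref{lem:round} gives inner maps $\theta_n$ with $b_{K_n}(\theta_n)<2^{-n}$. By the Borel--Cantelli lemma, the relations
\begin{equation}\label{eq:Tn}
\cT_n=\bigcap_{k\geq n}\theta_k^*\cS
\end{equation}
increase to $\cR$. Conversely, if relations $\cT_n\subseteq\theta_n^*\cS$ increase to $\cR$, then the point masses $f^{(n)}_x=\delta_{[\theta_n(x)]_{\cS}}$ form a Reiter sequence. The second assertion follows from the first and Section \ref{sec:ext}.
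\end{proof}

\begin{example}\label{ex:ext}
Let $\cR$ be the orbit relation of a nontrivial Bernoulli shift of $\F_2\times\Z$, and let $\cS$ be that of $\F_2$. By Theorem \ref{thm:known}(v), $\cS$ is everywhere coamenable. Suppose that relations $\cT_n\subseteq\theta_n^*\cS$ increase to $\cR$, and write $\theta_n(x)=(g_n(x),k_n(x))x$. For each $(g,k)\in\F_2\times\Z$ and almost every $x$, we have $k_n((g,k)x)+k=k_n(x)$ for large $n$. The sets $\{x:k_n(x)\text{ is even}\}$ are therefore asymptotically $\F_2$-invariant, and their measures tend to $1/2$. This contradicts the strong ergodicity of Bernoulli shifts of $\F_2$. So $\cR$ is not hyperfinite over $\cS$.
\end{example}

\subsection{Everywhere coamenability and approximate conjugacy}
To get bijections we must control the second marginal of a kernel, $p^*(y)=\sum_{x\in[y]_{\cR}}p_x(y)$. By mass transport, this is a probability density on $X$.

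\begin{lem}\label{lem:bistoch}
Let $\cR$ be ergodic and $\cS$ everywhere coamenable. For every finite $K\subseteq\Gamma$ and $\varepsilon>0$, there is a kernel $p$ with $\partial_K(p)<\varepsilon$ and $\|p^*-1\|_1<\varepsilon$.
\end{lem}

\begin{proof}
The set $C=\{p^*:\partial_K(p)<\varepsilon\}$ is convex. For every Borel $A$ of positive measure, it contains a density supported in $A$. Indeed, let $E$ be the $\cS$-saturation of $A$, take a late term $f$ of a Reiter sequence supported in $Y_E$, and place the mass $f(x,c)$ at the first point of $c\cap A$.

If $1$ were not in the $L^1$-closure of $C$, the Hahn--Banach theorem would give a real $h\in L^\infty(X)$ and a number $t<\int h\,d\mu$ with $\int hp^*\,d\mu\leq t$ for all $p^*\in C$. Taking $A=\{h>t\}$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
It remains to show that (i) and (iii) are equivalent. We realize $\cR_0$ as the orbit relation of $\bigoplus_{\N}\Z/2\Z$ acting on $W=(\Z/2\Z)^{\N}$ with Haar measure.

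(i) implies (iii): Fix $n$, and put $\varepsilon=2^{-n}$ and $K=K_n$. Take $p$ from Lemma \ref{lem:bistoch} and lift it to $\tX$, which changes neither $\partial_K(p)$ nor $\|p^*-1\|_1$. Apply Lemma \ref{lem:round} to $\tS\leq\tR$, and let $\theta_1,\theta_2,\dots$ be independent copies of the resulting random map. Put
\[M_N(z)=\sum_{i=1}^{N}|\theta_i^{-1}(z)|,\qquad z\in\tX.\]
Each summand has expectation $p^*(z)$. By the strong law of large numbers and Fubini's theorem, almost surely $M_N/N\to p^*$ almost everywhere. All these functions are probability densities, so the convergence also holds in $L^1$. Applying the strong law to $b_K(\theta_i)$ as well, we may fix $N=2^j$ and inner maps $\theta_1,\dots,\theta_N$ with
\begin{equation}\label{eq:sample}
\frac1N\sum_{i=1}^Nb_K(\theta_i)<\varepsilon,\qquad\|M_N/N-1\|_1<\varepsilon.
\end{equation}

Give $[N]=\{1,\dots,N\}$ the uniform measure and the full relation $I_N$. The map $(z',i)\mapsto\theta_i(z')$ has $M_N(z)$ preimages of $z$. Order them in a Borel way, and send the first $\min(M_N(z),N)$ of them to $(z,1),(z,2),\dots$. This defines a partial injection of $\tX\times[N]$ with graph in $\tR\times I_N$. By \eqref{eq:sample} its range, and hence its domain, has measure greater than $1-\varepsilon$. Since the relation preserves a probability measure, this injection extends to an element of $[\tR\times I_N]$.

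Identify $[N]$ with the coordinates $n+1,\dots,n+j$ of $W$, and write $i(w)$ for the value of these coordinates. Leaving the other coordinates unchanged, we obtain $\sigma_n\in[\tR\times\cR_0]$. Off a set of measure less than $\varepsilon$, the first coordinate of $\sigma_n(z,w)$ is $\theta_{i(w)}(z)$. If $\gamma\in K_n$ and $h\in\bigoplus_{\N}\Z/2\Z$ is supported in the first $n$ coordinates, then $i(hw)=i(w)$. So by \eqref{eq:sample},
\[\big((z,w),(\gamma z,hw)\big)\in\sigma_n^*(\tS\times\cR_0)\]
for all $(z,w)$ outside a set of measure less than $3\cdot2^{-n}$. The Borel--Cantelli lemma gives (iii).

(iii) implies (i): Let $\phi\colon\tX\times W\to X$ be the projection. Let $p^{(n)}_x$ be the law of $\phi(\sigma_n(x,u,w))$ when $u$ and $w$ are random. Using the same $(u,w)$ at $x$ and at $\gamma x$, we see from (iii) that $\bar p^{(n)}$ is a Reiter sequence.

Let $E$ be $\cS$-invariant of positive measure. Since $\sigma_n$ preserves the measure, $\int p^{(n)}_x(E)\,d\mu(x)=\mu(E)$. So the functions $\mu(E)^{-1}1_{Y_E}\bar p^{(n)}$ are asymptotically invariant probability densities on $Y_E$, whose fibers have norm at most $\mu(E)^{-1}$. A weak$^*$ cluster point is an $[\cR]$-invariant mean with $m(B)\leq\mu(B)/\mu(E)$ for all Borel $B\subseteq X$. Lemma \ref{lem:singular} and Theorem \ref{thm:known}(ii) now give (i).
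\end{proof}

\subsection{Exhaustion by finite index extensions}\label{sec:index}

\begin{defn}
We say that $\cS$ is \textbf{commensurated} in $\cR$ if there is a Borel family of fully supported measures $w_x\in\Prob([x]_{\cR}/\cS)$ such that $w_x=w_y$ whenever $(x,y)\in\cS$.
\end{defn}

Suppose that $\cR$ comes from a free action of $\Gamma$, and $\cS$ from a subgroup $\Lambda$. Then $Y=X\times\Gamma/\Lambda$ with the diagonal action. Integrating over $X$, we see that $\cS$ is commensurated if and only if $\Gamma/\Lambda$ has a fully supported $\Lambda$-invariant probability measure. This means that all $\Lambda$-orbits on $\Gamma/\Lambda$ are finite, which is the usual definition. For instance, free actions of the lamplighter group $(\Z/2\Z)\wr\Z$, with $\Lambda=\Z$, give everywhere coamenable inclusions that are not commensurated.

\begin{proof}[Proof of Theorem \ref{thm:index}]
(ii) implies (i): Let $(\cT_n)$ be the given subrelations. Let $f^{(n)}_x$ be the average over $u$ of the uniform measure on the $\tS$-classes contained in $[(x,u)]_{\cT_n}$. This is a Reiter sequence, and $f^{(n)}_x$ depends only on $[x]_{\cS}$. The measures $w_x=\sum_{n\geq1}2^{-n}f^{(n)}_x$ have full support. The same argument, without averaging, applies to an exhaustion of $\cR$ itself.

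(i) implies (ii): Both hypotheses lift to $\tS\leq\tR$, so we assume that $\cS$ is separated by $\pi$ and construct an exhaustion of $\cR$. List $[x]_{\cR}/\cS$ as $c_1(x),c_2(x),\dots$ in order of decreasing $w_x$-mass, breaking ties with $\pi$. This list, finite or infinite, depends only on $[x]_{\cS}$. Let $\E_{\cS}$ be the conditional expectation onto the $\cS$-invariant functions. Given a Reiter sequence $f^{(n)}$, define
\[q^{(n)}(x,c_j(x))=\E_{\cS}\big[f^{(n)}(\cdot,c_j(\cdot))\big](x).\]
Each $q^{(n)}_x$ is a probability vector depending only on $[x]_{\cS}$.

\emph{Claim: $q^{(n)}$ is a Reiter sequence.}

Let $A\subseteq X$ be Borel. Suppose that $F^{(n)}_x\in\ell^\infty([x]_{\cR}/\cS)$, $x\in A$, are real Borel families, bounded by one and constant on $\cS|_A$-classes. We first show that
\begin{equation}\label{eq:weak}
\int_A\ip{f^{(n)}_x-q^{(n)}_x,F^{(n)}_x}\,d\mu(x)\to0.
\end{equation}
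Extend the families $\cS$-invariantly, by zero off the saturation of $A$. Put $h_n(x)=\ip{f^{(n)}_x,F^{(n)}_x}$, so that the integrand in \eqref{eq:weak} is $h_n-\E_{\cS}h_n$. This sequence is bounded and asymptotically $[\cS]$-invariant. Each of its weak cluster points in $L^2(X)$ is therefore both $\cS$-invariant and orthogonal to the $\cS$-invariant functions, hence zero. This proves \eqref{eq:weak}.

Now fix $\gamma\in\Gamma$. The countably many sets
\[A=\{x:\gamma x\in c_i(x),\ x\in c_j(\gamma x)\},\qquad i,j\geq1,\]
partition $X$. For $x,x'$ in one such $A$, we have $(x,x')\in\cS$ if and only if $(\gamma x,\gamma x')\in\cS$. So \eqref{eq:weak} applies to $F^{(n)}_x=\operatorname{sign}(q^{(n)}_x-q^{(n)}_{\gamma x})$ on $A$, and also to $x\mapsto F^{(n)}_{\gamma^{-1}x}$ on $\gamma A$. Consequently
\[\int_A\|q^{(n)}_x-q^{(n)}_{\gamma x}\|_1\,d\mu=\int_A\ip{f^{(n)}_x-f^{(n)}_{\gamma x},F^{(n)}_x}\,d\mu+o(1)\to0.\]
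The left side is at most $2\mu(A)$, so summing over the partition proves the claim.

Apply Lemma \ref{lem:round} to a kernel $p$ with at most one atom in each class and with $\bar p$ a late term of this sequence. In the last sampling step, enumerate the atoms in the order $c_1(x),c_2(x),\dots$. Then $[\theta(x)]_{\cS}$ depends only on $[x]_{\cS}$. We thus obtain inner maps $\theta_n$ with $\cS\subseteq\theta_n^*\cS$ and $b_{K_n}(\theta_n)<2^{-n}$.

For fixed $n$, the $\cS$-invariant sets
\[\{x:x\notin c_1(\theta_nx)\cup\dots\cup c_k(\theta_nx)\}\]
decrease to the empty set as $k\to\infty$. Redefine $\theta_n$ to be the identity on one of them, with $k$ so large that $b_{K_n}(\theta_n)<2^{-n}$ still holds. We still have $\cS\subseteq\theta_n^*\cS$, and now
\[\theta_n^{-1}([y]_{\cS})\subseteq[y]_{\cS}\cup c_1(y)\cup\dots\cup c_k(y)\qquad\text{for all }y.\]
The relations \eqref{eq:Tn} are then as required.
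\end{proof}

\section{Applications to percolation theory}\label{sec:perc}

Let $\Gamma$ be a nonamenable group with a finite symmetric generating set $S\not\ni e$. Its Cayley graph has edges $\{g,gs\}$ and metric $d$. Let $\Gamma\actson(X,\mu)$ be a free ergodic probability measure-preserving action with orbit relation $\cR$, and let $x\mapsto\omega_x$ be an equivariant Borel map to sets of (open) edges. Every ergodic invariant percolation arises in this way, by taking its product with a Bernoulli shift. For Bernoulli percolation we take $X$ to be the configuration space itself.

The \emph{cluster relation} is
\[\cS=\{(x,g^{-1}x):e\text{ and }g\text{ are connected in }\omega_x\}.\]
Sending a cluster $C$ to the class $C^{-1}x$ identifies $Y$ with the set of pairs $(x,C)$, where $C$ is a cluster of $\omega_x$. The action becomes $g(x,C)=(gx,gC)$. The percolation is \emph{insertion-tolerant} if, for each finite set $F$ of edges, the law of $\omega\cup F$ is absolutely continuous with respect to that of $\omega$.

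\subsection{Pairs of clusters}
Let $d_\omega$ denote distance along open paths. For distinct clusters $C$ and $D$, let
\[T(C,D)=\{(a,b)\in C\times D:d(a,b)=d(C,D)\}.\]
For $L\in\N$, make this nonempty set into a locally finite graph $T_L(C,D)$ by joining $(a,b)$ to $(a',b')$ when $d_\omega(a,a')\leq L$ and $d_\omega(b,b')\leq L$. Our substitute for malnormality is the following condition:
\begin{equation}\label{eq:F}
\text{almost surely, all components of all the graphs $T_L(C,D)$ are finite.}
\end{equation}

Tim\'ar \cite{Timar} proved that two infinite clusters are adjacent in only finitely many places, assuming both insertion and deletion tolerance. A variant of his final mass transport gives \eqref{eq:F} from insertion tolerance alone.

\begin{lem}\label{lem:repel}
Every invariant insertion-tolerant percolation satisfies \eqref{eq:F}.
\end{lem}

\begin{proof}
Fix $r\in\N$. For each ordered pair $(a,b)$ of connected vertices with $d(a,b)\leq r$, let $a$ send mass $(1+d_\omega(a,b))^{-1}$ to every vertex that lies on all open paths from $a$ to $b$. There are at most $1+d_\omega(a,b)$ such vertices, so the total mass sent by $a$ is at most the size of a ball of radius $r$. By the mass-transport principle, almost surely every vertex receives finite mass. By insertion tolerance, almost surely this remains true in $\omega\cup F$, simultaneously for all finite $F$ and all $r$.

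Suppose that for such an $\omega$ some $T_L(C,D)$ has an infinite component. It then contains an infinite simple path $(a_k,b_k)_{k\geq0}$. Let $F$ be a minimal finite set of edges whose insertion connects $C$ to $D$. Put $\eta=\omega\cup F$, and let $v$ be an endpoint of an edge of $F$. By minimality, every $\eta$-open path from $C$ to $D$ uses that edge, and so passes through $v$. Moreover $d_\eta(a_k,b_k)\leq2Lk+d_\eta(a_0,b_0)$. With $r=d(C,D)$, the mass received by $v$ in $\eta$ is therefore at least
\[\sum_{k\geq0}\frac{1}{1+2Lk+d_\eta(a_0,b_0)}=\infty,\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:cluster}
Suppose that \eqref{eq:F} holds and that $\cS$ is coamenable in $\cR$. Then there is a measurable choice of a cluster $C_*(\omega)$ such that $C_*(g\omega)=gC_*(\omega)$ almost surely, for all $g\in\Gamma$.
\end{prop}

\begin{proof}
Since $\Gamma$ is nonamenable, there is a $\kappa<\infty$ such that $\|\varphi\|_1\leq\kappa\sum_{s\in S}\|s\varphi-\varphi\|_1$ for all nonnegative $\varphi\in\ell^1(\Gamma)$. Let $V$ be the space of triples $z=(\omega,C,D)$ with $C\neq D$ clusters of $\omega$. Integrating counting measure against the law of $\omega$ gives a $\Gamma$-invariant $\sigma$-finite measure on $V$. We claim that
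\begin{equation}\label{eq:gap}
\|\Phi\|_1\leq\kappa\sum_{s\in S}\|s\Phi-\Phi\|_1\qquad\text{for all nonnegative }\Phi\in L^1(V).
\end{equation}

Enumerate $\Gamma\times\Gamma$, and let $t(z)$ be the first element of $T(C,D)$. Let $\beta_L(z)\in\Prob(\Gamma)$ be the law of the first coordinate of a uniform element of the component of $t(z)$ in $T_L(C,D)$. This makes sense by \eqref{eq:F}. The pairs $s\,t(z)$ and $t(sz)$ both belong to $T(sC,sD)$, so they lie in the same component once $L$ is large. Thus, for almost every $z$, we have $\beta_L(sz)=s\beta_L(z)$ for all large $L$. The function $\varphi_L=\int_V\Phi(z)\beta_L(z)\,dz$ satisfies $\|\varphi_L\|_1=\|\Phi\|_1$ and
\[\|s\varphi_L-\varphi_L\|_1\leq\|s\Phi-\Phi\|_1+\int_V\Phi(z)\,\|s\beta_L(z)-\beta_L(sz)\|_1\,dz.\]
The last term tends to zero by dominated convergence, which proves \eqref{eq:gap}.

Take a Reiter sequence $f^{(n)}$. Replacing it by its conditional expectation given $\omega$, we may assume that $f^{(n)}_x=f^{(n)}_\omega$ depends only on $\omega=\omega_x$. Put $\varepsilon_n=\sum_{s\in S}\|sf^{(n)}-f^{(n)}\|_1$, so that $\varepsilon_n\to0$. Applying \eqref{eq:gap} to $\Phi(\omega,C,D)=f^{(n)}_\omega(C)f^{(k)}_\omega(D)$ gives
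\begin{equation}\label{eq:diag}
1-\E\ip{f^{(n)}_\omega,f^{(k)}_\omega}\leq\kappa(\varepsilon_n+\varepsilon_k)\qquad\text{for all }n,k.
\end{equation}
For probability vectors $p$ and $q$,
\[\|p-q\|_1=2\Big(1-\sum_C\min(p(C),q(C))\Big)\leq2\big(1-\ip{p,q}\big).\]
So $f^{(n)}$ is a Cauchy sequence in $L^1(Y)$. Its limit $f$ is a $\Gamma$-invariant family of probability vectors, and \eqref{eq:diag} gives $\E\ip{f_\omega,f_\omega}=1$. Hence $f_\omega$ is almost surely the point mass at a single cluster, which we take as $C_*(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
(i): If there is a unique infinite cluster, the point mass at it is a constant Reiter sequence. Conversely, suppose that $\cS$ is coamenable. Lemma \ref{lem:repel} and Proposition \ref{prop:cluster} give an equivariant cluster $C_*$. It is almost surely infinite, since otherwise averaging the uniform measure on $C_*$ over the event $\{|C_*|<\infty\}$ would give a nonzero finite invariant measure on $\Gamma$.

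We now use the indistinguishability theorem of Lyons--Schramm \cite[Theorem 3.3]{LS}. It states that for an invariant insertion-tolerant percolation on a Cayley graph, and a $\Gamma$-invariant measurable property of pairs $(C,\omega)$, almost surely either all infinite clusters have the property or none does. Applied to the property $C=C_*(\omega)$, it shows that $C_*$ is the only infinite cluster.

(ii): By (i), $\cS$ is not coamenable. The action of $\Gamma$ on the configuration space has spectral gap, because $\Gamma$ is nonamenable and edge stabilizers are finite. So Theorem \ref{thm:known}(iii) and (iv) give $\rho=\|\lambda(\nu)\|<1$. Finally, the unit vector $\zeta(x,C)=1_{e\in C}$ satisfies
\[\P(Z_n\text{ lies in the cluster of }e)=\ip{\lambda(\nu)^n\zeta,\zeta}\leq\rho^n.\qedhere\]
\end{proof}

\subsection{Necessity of equidistribution}
We end by using Proposition \ref{prop:cluster} to show that $\req$ cannot be replaced by $\rho$ in Theorem \ref{thm:main}, even if one is allowed to choose $\nu$ in terms of $\cR$.

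\begin{example}\label{ex:walk}
Let $\F_2=\ip{a,b}$ act diagonally on $X=\Omega\times\T$. Here $\Omega$ is a nontrivial Bernoulli shift, and both generators rotate $\T=\mathbb{R}/\Z$ by an irrational $\alpha$. The action is free, and $a$ acts ergodically. Let $\cR$ be the orbit relation, and let $\nu\in\Prob([\cR])$ be any admissible measure. We construct an ergodic, non-coamenable $\cS\leq\cR$ with $\rho^{\cS}_\nu=1$ almost everywhere.

For $A\subseteq X$, let $\cS_A$ be the relation generated by $a$ and $b|_A$. Fix $r\in(0,1)$. The sets $A=\Omega\times\{t:qt\in[0,r)\}$ have measure $r$, and are asymptotically $\F_2$-invariant along positive integers $q$ with $q\alpha\to0$ in $\T$. Each $\gamma\in[\cR]$ is given by finitely many words in $a,b$ off a set of arbitrarily small measure. So along this sequence,
\[\mu\{x\in A:\gamma x\notin A\cap[x]_{\cS_A}\}\to0.\]
We can therefore choose sets $A_n$, $n\geq1$, with $\mu(A_n)=4^{-n}$ and
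\[\P\big(X_1\in A_n\cap[X_0]_{\cS_{A_n}}\mid X_0\in A_n\big)>1-1/n.\]
Put $U=\bigcup_nA_n$ and $\cS=\cS_U$. Testing $\lambda(\nu)$ on the indicators of the sets $\{(x,[x]_{\cS}):x\in A_n\}$ shows that $\|\lambda(\nu)\|=1$. Since $\cS$ is ergodic, Theorem \ref{thm:known}(iii) gives $\rho^{\cS}_\nu=1$ almost everywhere.

On the other hand, $\cS$ is the cluster relation of a percolation on the Cayley tree: every edge $\{g,ga\}$ is open, and $\{g,gb\}$ is open when $(gb)^{-1}x\in U$. In a tree each $T(C,D)$ is a single pair, so \eqref{eq:F} holds. If $\cS$ were coamenable, Proposition \ref{prop:cluster} would give an equivariant cluster $C_*$. The set $\{x:e\in C_*(\omega_x)\}$ would be $a$-invariant and of positive measure, hence conull. Then $C_*$ would be the whole tree and every edge would be open. This contradicts $\mu(U)\leq1/3$.
\end{example}

\end{document}
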